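\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defm}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fL}{\mathfrak{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Determining layers for a quasi-geostrophic ocean-atmosphere model with radiation balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
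\maketitle

\begin{abstract}
We consider a two-layer quasi-geostrophic atmosphere coupled to a one-layer ocean by friction, heat exchange and radiation. Fornasaro, Kuna and Carigi proved that finitely many functionals of all three streamfunctions determine the long-time behaviour, provided the albedo feedback of the ocean is weaker than the heat exchange. We remove this condition and find exactly which layers have to be observed. For every choice of the physical constants, a set of layers is determining for all Lipschitz radiation laws if and only if it contains the upper atmospheric layer and at least one other layer. In particular, finitely many observations of the winds determine the currents and the temperature of the ocean. The observations may be discrete in time, and their number at each time is polynomial in the strength of the radiation. For every other set of layers we construct two steady states which agree on those layers. If the short-wave radiation does not increase with the temperature, the ocean currents alone are determining.
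\end{abstract}

\noindent\textit{MSC}: 35B40, 35Q86, 76U60, 86A08

\section{Introduction}

The components of the climate system are observed very unevenly, and no observing network records all the fields of a coupled model. The components do, however, exchange momentum and heat, so each of them carries information about the others. It is natural to ask which of them must be measured in order to recover the whole state. The theory of determining functionals gives this question a precise form.

In this paper we study it for the Modular Arbitrary-Order Ocean-Atmosphere Model (MAOOAM) of \cite{VDDG,DDV}, in the viscous formulation of Fornasaro, Kuna and Carigi \cite{FKC}. The model has three quasi-geostrophic (QG) layers: the upper atmosphere, the lower atmosphere and the ocean. They are driven by short-wave radiation functions $R_a$ and $R_o$, which may depend on the temperatures through the albedo.

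Theorem 7.1 of \cite{FKC} shows that the ocean temperature need not be observed, if all three streamfunctions are. It assumes that the one-sided Lipschitz constant of $R_o$ is smaller than the heat exchange coefficient $\lambda$. It also assumes that $R_o$ depends on the temperature alone and that the boundary temperatures are in radiative balance. The authors remark that their method can dispense with a streamfunction only if the friction is unrealistically large.

We show that none of these restrictions is needed. For all values of the constants and all Lipschitz radiation laws, which may depend on space and time, finitely many functionals of the two atmospheric layers determine the whole system. The same is true of the upper atmosphere together with the ocean. The proof does not try to damp the unobserved fields. It reads them off from the equations of the observed layers, where they appear as source terms, and it controls the resulting loss of derivatives by parabolic smoothing.

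We also show that this list cannot be extended. For every choice of the constants there is a radiation law with two steady states that share the upper layer, and another law with two steady states that share both the lower atmosphere and the ocean streamfunction. The resulting classification is Theorem~\ref{thm:main}. The difficulty in these examples is that the only forcing at our disposal is a pointwise function of the temperature. To make use of it we construct two steady flows with the same force whose streamfunctions are strictly ordered. Their difference is maintained against friction by the Reynolds stress of a small-scale flow.

In the original model \cite{VDDG,DDV} the short-wave radiation does not depend on the temperature. In that case, and whenever it is non-increasing in the temperature, one layer is enough: by Theorem~\ref{thm:ocean}, the ocean currents determine both winds and both temperatures.

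We do not know whether a single atmospheric layer also suffices for such non-increasing laws. Our polynomial bound on the number of functionals is not optimised, and the radiation laws in the counterexamples are not meant to be realistic.

\subsection{Earlier results on determining functionals}

Determining modes were introduced by Foias and Prodi \cite{FP}, and the general framework that we use is described in \cite{Chu}. For multi-layer QG models, Bernier-Kazantsev and Chueshov \cite{BC} obtained finitely many determining functionals and showed that the bottom layer can be omitted under an additional condition. Chueshov, Duan and Schmalfuss \cite{CDS} showed that the top layer of a randomly forced two-layer model is determining, again under a condition on the parameters. To our knowledge, \cite{FKC} contains the only earlier result of this kind for MAOOAM.

Partial observations have been studied for other fluid models as well. The velocity suffices in B\'enard convection \cite{FJT}, one velocity component suffices for the 2D Navier--Stokes equations \cite{FLT}, and functionals of the pressure are considered in \cite{IKKZ}. Kalantarov, Kostianko and Zelik \cite{KKZ} showed that very few generic nonlinear functionals can be determining. Those functionals depend on the whole state, so they do not indicate which fields can be left out.

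Our counterexamples use two known ideas. The first goes back to Yudovich \cite{Yud}: if $\phi$ is a neutral mode of the linearisation at $\Psi$, then $\Psi+\phi$ and $\Psi-\phi$ are steady flows with the same force. The second is the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}, in which a small-scale flow exerts a mean stress that is linear in the large-scale velocity. We prove the version that we need in Appendix~\ref{app}.

\section{The Model, its Domain and its Solutions}

\subsection{The equations}

Let $\psi_1,\psi_3,\psi_o$ be the streamfunctions of the upper atmosphere, the lower atmosphere and the ocean, and let $T_a,T_o$ be the temperatures. Put
\[
J(u,v)=\partial_xu\,\partial_yv-\partial_yu\,\partial_xv,\qquad
N(\psi)=J(\psi,\Delta\psi)+\beta\partial_x\psi-\nu\Delta^2\psi,\qquad \chi=\psi_1-\psi_3 .
\]
The system of \cite[Section 2]{FKC} is
\begin{align}
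\partial_t\Delta\psi_1+N(\psi_1)&=W-k_d'\Delta\chi,\label{m1}\\
\partial_t\Delta\psi_3+N(\psi_3)&=-W+k_d'\Delta\chi-k_d\Delta(\psi_3-\psi_o),\label{m3}\\
\partial_t(\Delta-F_o)\psi_o+N(\psi_o)&=d\Delta(\psi_3-\psi_o)-r\Delta\psi_o,\label{mo}\\
\gamma_a\big(\partial_tT_a+J(\psi_3,T_a)\big)&=\tilde\nu\Delta T_a+H_a+c_*^{-1}W,\qquad T_a=T_a^{(0)}+m\chi,\label{mTa}\\
\gamma_o\big(\partial_tT_o+J(\psi_o,T_o)\big)&=\tilde\nu\Delta T_o+H_o.\label{mTo}
\end{align}
With $E(T)=\sigma_B|T|^3T$, the heating rates are
\begin{align*}
H_a&=\lambda(T_o-T_a)+\epsilon_aE(T_o)-2\epsilon_aE(T_a)+R_a(t,x,y,T_a),\\
H_o&=\lambda(T_a-T_o)+\epsilon_aE(T_a)-E(T_o)+R_o(t,x,y,T_o).
\end{align*}
In the notation of \cite{FKC}, $W=f_0\omega/p_\delta$ is the rescaled vertical velocity, and
\[
\nu=\nu_S,\quad \tilde\nu=\tilde\nu_T,\quad F_o=L_R^{-2},\quad m=\frac{pf_0}{R_*p_\delta},\quad F=\frac{f_0^2}{\sigma p_\delta^2},\quad c_*=\frac{F}{\gamma_am}.
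\]
Since $J(\chi,T_a)=0$, it makes no difference whether $T_a$ is transported by $\psi_3$, by $\psi_1$ or by their mean. The physical constants are arbitrary positive numbers with $\epsilon_a\le1$, and they are fixed throughout.

\begin{assumption}\label{ass}
The functions $R_a,R_o$ are measurable, and there is $M\ge0$ such that, for $i=a,o$,
\[
|R_i(t,x,y,0)|\le M,\qquad |R_i(t,x,y,T)-R_i(t,x,y,T')|\le M|T-T'|.
\]
\end{assumption}

The letters $c,C$ denote positive constants. The letter $K$ denotes constants of the form $C(1+M)^{n_0}$, where $C$ depends only on the physical constants and the domain, and $n_0$ is absolute.

To eliminate $W$ we use the potential vorticities
\begin{equation}\label{pv}
q_1=\Delta\psi_1-F\chi,\qquad q_3=\Delta\psi_3+F\chi,\qquad q_o=\Delta\psi_o-F_o\psi_o .
\end{equation}
With $k_*=k_d'+F\tilde\nu/\gamma_a$, equations \eqref{m1}--\eqref{mTa} become
\begin{equation}\label{qform}
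\begin{aligned}
\partial_tq_1+J(\psi_1,q_1+\beta y)&=\nu\Delta^2\psi_1-k_*\Delta\chi-c_*H_a,\\
\partial_tq_3+J(\psi_3,q_3+\beta y)&=\nu\Delta^2\psi_3+k_*\Delta\chi+c_*H_a-k_d\Delta(\psi_3-\psi_o),\\
\partial_tq_o+J(\psi_o,q_o+\beta y)&=\nu\Delta^2\psi_o+d\Delta(\psi_3-\psi_o)-r\Delta\psi_o .
\end{aligned}
\end{equation}
The state of the system is $u=(q_1,q_3,q_o,T_o-T_o^{(0)})$.

\subsection{Boundary conditions and weak solutions}

The ocean occupies $\Omega_o=Q=(0,L)\times(0,\alpha L)$. The atmosphere occupies the channel $\Omega_a$, obtained from $Q$ by identifying $x=0$ with $x=L$. On the boundary of the corresponding domain, $\psi_j=\Delta\psi_j=0$ and $T_i=T_i^{(0)}$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(Q)$. In \eqref{m3}, $\Delta\psi_o$ is the distribution $v\mapsto-(\nabla\psi_o,\nabla v)$ on $H^1_0(\Omega_a)$. With this meaning the friction terms combine as in the energy inequality of \cite{FKC}. The distribution may have a singular part on the coast $x=0$, and we allow for this below.

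Let $A_a,A_o$ be the positive Dirichlet Laplacians of $\Omega_a,\Omega_o$, and let $A_1=A_3=A_a$. We put $\|v\|_s=\|A^{s/2}v\|$, where $A$ is the operator of the component in question, and we denote the corresponding space of states by $\bbH^s$. Both $D(A_a^{1/8})$ and $D(A_o^{1/8})$ equal $H^{1/4}(Q)$. The $\bbH^0$ norm of $u$ is equivalent to the $(H^2)^3\times L^2$ norm of $(\psi_1,\psi_3,\psi_o,T_o-T_o^{(0)})$. Odd reflection reduces both Dirichlet problems to periodic ones, so the usual $L^p$ estimates for the Laplacian and the heat semigroup are available.

By a solution we mean a Weak Solution in the sense of \cite{FKC}. By \cite[Theorem 4.1]{FKC}, each datum $(\psi_1,\psi_3,\psi_o,T_o)\in(H_0^1)^3\times L^2$ gives a unique global solution. It is continuous with values in this space and is the limit of Galerkin approximations. Locally in time it satisfies $\psi_j\in L^2_tH^2_x$ and $T_o-T_o^{(0)}\in L^2_tH^1_{0,x}\cap L^5_tL^5_x$. For $\epsilon_a<1$ the hypotheses of that theorem follow from Assumption~\ref{ass}. For $\epsilon_a=1$ its growth condition on $R_o$, which serves to obtain the energy bound, is replaced by Step 1 below.

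\section{Energy Estimates and Uniform Bounds}

In this section we show that solutions are eventually bounded pointwise, with no compatibility condition on the boundary temperatures.

\begin{prop}\label{prop:bounds}
Under Assumption~\ref{ass}, for every solution there is a time $t_0$ such that
\begin{equation}\label{bounds}
\|u(t)\|_{L^\infty}+\sum_j\|\nabla\psi_j(t)\|_{L^\infty}\le K\qquad\text{for all }t\ge t_0 .
\end{equation}
\end{prop}

\begin{proof}
Steps 1--4 are carried out on the Galerkin approximations, and all bounds are for large $t$. Write $q=(q_1,q_3,q_o)$ and $\vartheta_i=T_i-T_i^{(0)}$. We use repeatedly that $Y'\le Z$, with $Y,Z\ge0$, implies $Y(t)\le\int_{t-1}^t(Y+Z)$.

\emph{Step 1.} Put $\kappa=k_d/d$ and $\mu=c_*/m$. Test \eqref{m1}--\eqref{mTo} with $-\psi_1$, $-\psi_3$, $-\kappa\psi_o$, $\mu\vartheta_a$, $\mu\vartheta_o$. The transport and $\beta$ terms vanish, the terms with $W$ cancel, and the friction terms are dissipative. Thus
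\[
\mathcal E=\|\nabla\psi_1\|^2+\|\nabla\psi_3\|^2+\kappa\|\nabla\psi_o\|^2+\kappa F_o\|\psi_o\|^2+\mu\gamma_a\|\vartheta_a\|^2+\mu\gamma_o\|\vartheta_o\|^2
\]
satisfies
\[
\mathcal E'+c\big(\mathcal E+\|q\|^2+\|\nabla\vartheta_o\|^2\big)\le2\mu\int_Q(H_a\vartheta_a+H_o\vartheta_o).
\]
The part of the integrand of degree five in $(T_a,T_o)$ is
\[
-(1-\epsilon_a)E(T_o)T_o-\epsilon_aE(T_a)T_a-\epsilon_a\big(E(T_a)-E(T_o)\big)(T_a-T_o).
\]
It is homogeneous and negative away from the origin. The rest is at most $K(1+|T_a|+|T_o|)^4$, so the integrand is at most $K$. Hence $\mathcal E\le K$ and $\int_{t-1}^t(\|q\|^2+\|\nabla\vartheta_o\|^2)\le K$. In particular $\|T_a\|_{L^8}\le K$.

\emph{Step 2.} Testing the last equation of \eqref{qform} with $q_o$ gives $\frac{d}{dt}\|q_o\|^2\le C\|q\|^2$. Hence $\|q_o\|\le K$.

\emph{Step 3.} Test \eqref{mTo} with $-\Delta\vartheta_o$. We have $(E(T_o)-E(T_o^{(0)}),-\Delta\vartheta_o)\ge0$, and the rest of $H_o$ is bounded by $K$ in $L^2$. Moreover
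\[
|(J(\psi_o,\vartheta_o),\Delta\vartheta_o)|\le C\|\nabla\psi_o\|_{L^4}\|\nabla\vartheta_o\|^{1/2}\|\Delta\vartheta_o\|^{3/2}.
\]
So $\frac d{dt}\|\nabla\vartheta_o\|^2\le K(1+\|\nabla\vartheta_o\|^2)$. This gives $\|\nabla\vartheta_o\|\le K$, and then $\|H_a\|+\|H_o\|\le K$.

\emph{Step 4.} Test the first two equations of \eqref{qform} with $q_1,q_3$. The term $k_d(\nabla\psi_o,\nabla q_3)$ is absorbed by the viscosity. We get $\frac d{dt}(\|q_1\|^2+\|q_3\|^2)\le K+C\|q\|^2$, hence $\|u\|\le K$ and $\|\nabla\psi_j\|_{L^{12}}\le K$.

\emph{Step 5.} Each component of $u$ solves a Dirichlet heat equation with right-hand side $\dv G+g$, where $\|g\|\le K$ and $|G|\le C(1+|u|)\sum_j|\nabla\psi_j|$. For $0<t\le1$ and $p\le p'$,
\[
\|e^{-tA}\dv G\|_{L^{p'}}\le Ct^{-\frac12-\frac1p+\frac1{p'}}\|G\|_{L^p},\qquad \|e^{-tA}g\|_{L^\infty}\le Ct^{-\frac12}\|g\|.
\]
Duhamel's formula on unit intervals with $(p,p')=(3/2,4)$ gives $\|u\|_{L^4}\le K$. A second application with $(p,p')=(3,\infty)$ gives $\|u\|_{L^\infty}\le K$. The bound on $\nabla\psi_j$ follows from \eqref{pv}.
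\end{proof}

\section{Determining Layers}

Let $S\subset\{1,3,o\}$ be the set of observed layers. Let $\fL=\{l_1,\dots,l_n\}$ be a finite family of continuous linear functionals on $X_S=\prod_{j\in S}D(A_j)$, and write $|\fL v|=\max_i|l_i(v)|$. We say that $\fL$ has \emph{resolution} $\varepsilon$ if, for some constant $C_\fL$,
\begin{equation}\label{res}
\|v\|\le\varepsilon\|\Delta v\|+C_\fL|\fL v|\qquad\text{for all }v\in X_S .
\end{equation}
The first $n$ Fourier coefficients in each layer have resolution $C/n$. The values at the nodes of a uniform grid of mesh $h$ have resolution $Ch^2$. The averages of the zonal velocities $-\partial_y\psi_j$ over the cells of this grid have resolution $Ch$.

For two solutions $u,\tilde u$ we write
\[
w=u-\tilde u=(w_1,w_3,w_o,\theta_o),\qquad\phi_j=\psi_j-\tilde\psi_j,\qquad\theta_a=m(\phi_1-\phi_3),\qquad\phi_S=(\phi_j)_{j\in S}.
\]

\begin{defm}[Determining set of layers]
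The set $S$ is determining for given $R_a,R_o$ if there are $\varepsilon_*,c,C>0$ with the following property. Let $\fL$ have resolution $\varepsilon_*$, let two solutions satisfy \eqref{bounds} for $t\ge t_0$, and let $t_0<t_1<\dots\to\infty$ with $t_{i+1}-t_i\le\varepsilon_*$. Then, for all $t\ge t_0$,
\begin{equation}\label{det}
\|w(t)\|\le Ce^{-c(t-t_0)}\|w(t_0)\|+CC_\fL\max_{t_i\le t}e^{-c(t-t_i)}|\fL\phi_S(t_i)| .
\end{equation}
\end{defm}

This is stronger than the property obtained in \cite[Theorem 7.1]{FKC}. Indeed, suppose that $\int_t^{t+1}|\fL\phi_S|^2\to0$. In each of the consecutive intervals of length $\varepsilon_*/2$, choose a sampling time at which $|\fL\phi_S|$ is smallest. Then \eqref{det} gives $\|w(t)\|\to0$. The condition imposed on $\fL$ in \cite{FKC} implies \eqref{res} for $S=\{1,3,o\}$, with $\varepsilon\le C\varepsilon_\fL$.

We can now state the main result.

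\begin{thm}[Classification of the determining sets of layers]\label{thm:main}
Fix any values of the physical constants, and let $S\subset\{1,3,o\}$.
\begin{enumerate}
\item[(a)] If $S$ contains $\{1,3\}$ or $\{1,o\}$, then $S$ is determining for all $R_a,R_o$ satisfying Assumption~\ref{ass}. One can take $\varepsilon_*=1/K$, so a number of modes or nodes polynomial in $M$ is enough.
\item[(b)] Otherwise there are $R^{(1)},R^{(2)}\in L^\infty(Q)$ such that, for
\[
R_a=R^{(1)}(x,y)+R^{(2)}(x,y)\,T,\qquad R_o=0,
\]
the system has two distinct steady solutions with the same $\psi_j$ for every $j\in S$. In particular no family of functionals of these layers, finite or infinite, determines the asymptotic behaviour.
\end{enumerate}
\end{thm}

\begin{thm}[Determination by the ocean currents]\label{thm:ocean}
Fix any values of the physical constants. If $R_a,R_o$ satisfy Assumption~\ref{ass} and are non-increasing in $T$, then $S=\{o\}$ is determining.
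\end{thm}

By part (b), the monotonicity in Theorem~\ref{thm:ocean} cannot be dropped. In Section~\ref{sec:sq} we reduce the positive statements to a squeezing property, which we verify in Sections~\ref{sec:two} and~\ref{sec:one}. Part (b) is proved in Section~\ref{sec:neg}.

\subsection{Reduction to a squeezing property}\label{sec:sq}

Let a bar denote the arithmetic mean of the two solutions. Their difference satisfies
\begin{align}
\partial_tw_1+J(\bar\psi_1,w_1)+J(\phi_1,\bar q_1+\beta y)&=\nu\Delta^2\phi_1-\tfrac{k_*}m\Delta\theta_a-c_*h_a,\label{L1}\\
\partial_tw_3+J(\bar\psi_3,w_3)+J(\phi_3,\bar q_3+\beta y)&=\nu\Delta^2\phi_3+\tfrac{k_*}m\Delta\theta_a+c_*h_a-k_d\Delta(\phi_3-\phi_o),\label{L3}\\
\partial_tw_o+J(\bar\psi_o,w_o)+J(\phi_o,\bar q_o+\beta y)&=\nu\Delta^2\phi_o+d\Delta(\phi_3-\phi_o)-r\Delta\phi_o,\label{Lo}\\
\gamma_o\big(\partial_t\theta_o+J(\bar\psi_o,\theta_o)+J(\phi_o,\bar T_o)\big)&=\tilde\nu\Delta\theta_o+h_o,\label{LT}
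\end{align}
where
\begin{equation}\label{hh}
\begin{aligned}
h_a&=(\lambda+\epsilon_ae_o)\theta_o-(\lambda+2\epsilon_ae_a-\rho_a)\theta_a,\\
h_o&=(\lambda+\epsilon_ae_a)\theta_a-(\lambda+e_o-\rho_o)\theta_o .
\end{aligned}
\end{equation}
Here $e_i$ and $\rho_i$ are the difference quotients of $E$ and $R_i$ between the two temperatures, set to zero where these agree. For $t\ge t_0$ we have, pointwise,
\begin{equation}\label{coef}
|\nabla\bar\psi_j|,\ |\bar q_j|,\ |\bar T_o|\le K,\qquad0\le e_i\le K,\qquad|\rho_i|\le M .
\end{equation}

From now on we regard \eqref{L1}--\eqref{LT} as a linear system for $w$, in which $\phi_j$ is recovered from $w$ as in \eqref{pv}. A \emph{linear solution} is a solution, continuous in $\bbH^0$, of this system for some coefficients that satisfy \eqref{coef}, with $\bar\psi_j=0$ on the boundary. Writing the Jacobians in divergence form, we get
\begin{equation}\label{abs}
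\partial_tw+\mathcal Aw=\mathcal F(t)w,\qquad\|\mathcal F(t)w\|_{-1}\le K\|w\|,
\end{equation}
where $\mathcal A=\operatorname{diag}(\nu A_a,\nu A_a,\nu A_o,\tilde\nu\gamma_o^{-1}A_o)$. In particular $w$ is locally in $L^2_t\bbH^1$, and
\begin{equation}\label{easy}
\tfrac d{dt}\|w\|^2\le K\|w\|^2,\qquad\|\partial_tw\|_{-2}\le K\|w\| .
\end{equation}

\begin{lem}\label{lem:smooth}
Let $w$ be a linear solution with $\|w\|\le1$ on $[t-1,t]$. Then for $s,s'\in[t-\frac12,t]$,
\[
\|w(s)\|_{1/4}\le K,\qquad\|w(s)-w(s')\|\le K|s-s'|^{1/9},\qquad\|\Delta\phi_j(s)\|\le K\|\phi_j(s)\|^{1/9}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{abs}, Duhamel's formula and $\|e^{-s\mathcal A}v\|_{1/4}\le Cs^{-5/8}\|v\|_{-1}$. The other two follow from the first, from \eqref{easy} and from $\|v\|\le\|v\|_{1/4}^{8/9}\|v\|_{-2}^{1/9}$.
\end{proof}

The next lemma is a form of the classical squeezing argument.

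\begin{lem}\label{lem:sq}
Suppose that there are $\tau\ge1$ and $\delta\in(0,1]$ such that every linear solution, with coefficients coming from two solutions of the model, satisfies
\begin{equation}\label{sq}
\|w\|\le1\ \text{ and }\ \|\phi_S\|\le\delta\ \text{ on }[t-\tau,t]\qquad\Longrightarrow\qquad\|w(t)\|\le\tfrac12 .
\end{equation}
Then $S$ is determining, with $\varepsilon_*=\delta/K$.
\end{lem}

\begin{proof}
Let $\varepsilon_*\le1$ and $t\ge t_0+\tau+1$. Let $Z$ be the supremum of $\|w\|$ on $[t-\tau-1,t]$, and let $O$ be the maximum of $C_\fL|\fL\phi_S(t_i)|$ over the sampling times in this interval. Every $s\in[t-\tau,t]$ has a sampling time in $[s-\varepsilon_*,s]$. By \eqref{res} and \eqref{easy},
\[
\|\phi_S(s)\|\le K\varepsilon_*Z+O .
\]
Choose $\varepsilon_*$ with $K\varepsilon_*\le\delta/2$. If $O<\delta Z/2$, then \eqref{sq} applied to $w/Z$ gives $\|w(t)\|\le Z/2$. Otherwise $\|w(t)\|\le Z\le2O/\delta$. In both cases $\|w(t)\|\le Z/2+2O/\delta$.

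Define $c$ by $e^{c(\tau+1)}=3/2$, and put $Y(t)=\sup_{t_0\le s\le t}e^{cs}\|w(s)\|$. Using \eqref{easy} on $[t_0,t_0+\tau+1]$, we obtain
\[
Y(t)\le Ce^{ct_0}\|w(t_0)\|+\tfrac34Y(t)+\tfrac3\delta C_\fL\max_{t_i\le t}e^{ct_i}|\fL\phi_S(t_i)|,
\]
and \eqref{det} follows.
\end{proof}

\subsection{Two observed layers}\label{sec:two}

The following lemma recovers a source term from the equation that it drives.

\begin{lem}\label{lem:source}
Let $A$ be $A_a$ or $A_o$, let $I$ be an interval of length $1/2$, and let $0<\delta\le1$. Suppose that on $I$
\[
bv=\partial_tf_1+f_2\ \text{ in }D(A)^*,\qquad\|f_1\|_{-2}+\|f_2\|_{-2}\le K\delta,\qquad K^{-1}\le b(t,x,y)\le K .
\]
Suppose also that $\|v(s)\|_{H^{1/4}}\le K$ and $\|v(s)-v(s')\|\le K|s-s'|^{1/9}$ on $I$. Then $\|v\|\le K\delta^{1/36}$ on $I$.
\end{lem}

\begin{proof}
Given $s\in I$, let $g$ be the time average of $bv$ over a subinterval of length $\delta^{1/2}/2$ containing $s$. Then $\|g\|_{-2}\le K\delta^{1/2}$ and $\|g\|\le K$, so $\|g\|_{-1/4}\le K\delta^{1/16}$. By the lower bound on $b$ and the H\"older continuity of $v$,
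\[
K^{-1}\|v(s)\|^2\le(g,v(s))+K\delta^{1/18}\le K\delta^{1/18}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $w$ be a linear solution with $\|w\|\le1$ and $\|\phi_S\|\le\delta\le1$ on $[t-1,t]$. Call a function \emph{small} if its $L^2$ norm is at most $K\delta^\gamma$ on $[t-\frac12,t]$, for some absolute $\gamma>0$. By Lemma~\ref{lem:smooth}, $\Delta\phi_j$ is small whenever $\phi_j$ is. The same lemma shows that $\Delta\phi_3$, $\theta_o$ and $\phi_o$ have the regularity required of $v$ in Lemma~\ref{lem:source}.

Suppose first that $o\in S$. Then $w_o$ is small, and \eqref{Lo} has the form
\[
d\Delta\phi_3=\partial_tw_o+f_2,\qquad\|f_2\|_{-2}\le K\|w_o\| .
\]
By Lemma~\ref{lem:source} with $A=A_o$, the function $\Delta\phi_3$ is small. So in both cases of the theorem $\phi_1$ and $\phi_3$ are small, and hence so are $w_1$, $w_3$ and $\theta_a$.

By \eqref{hh}, equation \eqref{L1} has the form
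\[
c_*(\lambda+\epsilon_ae_o)\theta_o=-\partial_tw_1+f_2,\qquad\|f_2\|_{-2}\le K(\|w_1\|+\|w_3\|).
\]
Since $\lambda>0$ and $e_o\ge0$, Lemma~\ref{lem:source} shows that $\theta_o$ is small.

Finally, add \eqref{L1} and \eqref{L3}, so that $h_a$ cancels, and apply $A_a^{-1}$. Since $\phi_o\in H_0^1(\Omega_a)$, we have $A_a^{-1}\Delta\phi_o=-\phi_o$. We obtain
\[
k_d\phi_o=-\partial_tA_a^{-1}(w_1+w_3)+f_2,\qquad\|f_2\|\le K(\|w_1\|+\|w_3\|).
\]
Thus $\phi_o$ and $w_o$ are small.

Altogether $\|w(t)\|\le K\delta^\gamma$. So \eqref{sq} holds with $\tau=1$ and $\delta=(2K)^{-1/\gamma}$, and Lemma~\ref{lem:sq} applies.
\end{proof}

\begin{rem}
This proof and that of Proposition~\ref{prop:bounds} use only $L^2$ bounds on $R_i(T)$ and on $R_i(T)-R_i(\tilde T)$. Part (a) therefore also holds for nonlocal laws $R_i(t,\cdot):L^2\to L^2$ with $\|R_i(t,0)\|\le M$ and Lipschitz constant $M$. In that case $\rho_i(t)$ is a rank-one operator of norm at most $M$.
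\end{rem}

\subsection{One observed layer}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:ocean}]
Now $\rho_a,\rho_o\le0$. Suppose that \eqref{sq} fails for $\tau=n$ and $\delta=1/n$, for every $n$. After translations in time we get linear solutions $w^n$ on $[-n,0]$ with
\[
\|w^n\|\le1,\qquad\|\phi_o^n\|\le1/n,\qquad\|w^n(0)\|>\tfrac12 .
\]
By Lemma~\ref{lem:smooth} and the Arzel\`a--Ascoli theorem, a subsequence converges in $\bbH^0$, locally uniformly on $(-\infty,0]$. We may assume that the coefficients converge weakly-$*$ in $L^\infty$, which preserves \eqref{coef} and the signs of $\rho_i$. The limit $w$ is a bounded linear solution on $(-\infty,0]$ with $\phi_o=0$ and $w(0)\ne0$.

Equation \eqref{Lo} gives $\Delta\phi_3=0$ almost everywhere, so $\phi_3=0$ and $w_3=F\theta_a/m$. With $\nu_a=\gamma_ak_*/F\ge\tilde\nu$, equations \eqref{L3} and \eqref{LT} reduce to
\begin{equation}\label{coop}
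\gamma_a\big(\partial_t\theta_a+J(\bar\psi_3,\theta_a)\big)=\nu_a\Delta\theta_a+h_a,\qquad
\gamma_o\big(\partial_t\theta_o+J(\bar\psi_o,\theta_o)\big)=\tilde\nu\Delta\theta_o+h_o .
\end{equation}
This system contracts a weighted $L^1$ norm. Indeed, \eqref{hh} gives
\[
h_a\sgn\theta_a+h_o\sgn\theta_o\le(\rho_a-\epsilon_ae_a)|\theta_a|+\big(\rho_o-(1-\epsilon_a)e_o\big)|\theta_o|\le0 .
\]
Take the positive concave weight $\varpi(y)=2e^{\Lambda\alpha L}-e^{\Lambda y}$, with $\Lambda$ so large that
\[
\tilde\nu\varpi''+(\gamma_a+\gamma_o)K|\varpi'|\le-1
\]
for the constant $K$ of \eqref{coef}. Test \eqref{coop} with $\varpi\theta_i(\theta_i^2+\eta^2)^{-1/2}$, $i=a,o$, and let $\eta\to0$. For $Y=\int_Q\varpi(\gamma_a|\theta_a|+\gamma_o|\theta_o|)$ we find
\[
Y'\le\int_Q\big(\nu_a\varpi''+\gamma_a\varpi'\partial_x\bar\psi_3\big)|\theta_a|+\int_Q\big(\tilde\nu\varpi''+\gamma_o\varpi'\partial_x\bar\psi_o\big)|\theta_o|\le-cY .
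\]
Since $Y$ is bounded on $(-\infty,0]$, it vanishes. Thus $\theta_a=\theta_o=0$, so $\phi_1=0$ and $w=0$. This contradiction proves \eqref{sq} for some $\tau$ and $\delta$.
\end{proof}

\section{Steady States with the Same Observations}\label{sec:neg}

In this section we prove Theorem~\ref{thm:main}(b). We first show that a small-scale flow can keep a large-scale perturbation close to a prescribed positive profile. We use this to build two ordered steady flows with the same force, and then we choose the radiation.

A change of the unit of length preserves the form of the system, so we assume $\alpha L=\pi$. Streamfunctions are extended to $\bbT=(\bbR/L\mathbb Z)\times(\bbR/2\pi\mathbb Z)$ as odd functions of $y$. The words odd and even always refer to $y$.

Let $\bbA^s$ be the space of functions of mean zero on $\bbT$ with
\[
[v]_s=\sum_k|k|^s|\hat v(k)|<\infty .
\]
For odd $v$ we have $\|\nabla v\|_{L^\infty}\le[v]_1\le[v]_{7/4}$. By the Cauchy--Schwarz inequality, the mean-zero functions of $H^{s'}(\bbT)$ embed compactly in $\bbA^s$ when $s'>s+1$.

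Put $D_1=\partial_x^2-\partial_y^2$ and $D_2=2\partial_x\partial_y$, so that $D_1^2+D_2^2=\Delta^2$. Writing the advection term through the Reynolds stress gives
\begin{equation}\label{B}
B(\Psi,v):=J(\Psi,\Delta v)+J(v,\Delta\Psi)=D_2(\Psi_xv_x-\Psi_yv_y)-D_1(\Psi_xv_y+\Psi_yv_x).
\end{equation}
Let $\cT_\Psi v=\Delta^{-2}B(\Psi,v)$. This function is odd if $\Psi$ and $v$ are, and \eqref{B} gives
\begin{equation}\label{Tb}
[\cT_\Psi v]_2\le[\Psi]_1[v]_1,\qquad\|\cT_\Psi v\|_{W^{3,20}}\le C\|\Psi\|_{W^{2,20}}\|v\|_{W^{2,20}} .
\end{equation}

\subsection{Prescribing the mean stress}

Fix $a\in\frac{2\pi}L\mathbb N$ with $a\ge2$, and define the positive numbers
\[
\Gamma_1=\frac{4a^2(a^2-1)(a^2-3)}{(a^2+1)^3},\qquad\Gamma_2=\frac{4a(a^2-1)(3a^2-1)}{(a^2+1)^3}.
\]
An \emph{amplitude} is a pair $b=(b_1,b_2)$ of real trigonometric polynomials, with $b_1$ even and $b_2$ odd. For $n\in\mathbb N$ it defines the odd streamfunction
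\begin{equation}\label{Psi}
\Psi_{n,b}=n^{-1/3}\Big(4\cos(nax)\sin(ny)+\frac{b_1}{\Gamma_1}\sin(2ny)+\frac{b_2}{\Gamma_2}\sin(2nax)\Big).
\end{equation}
Let $P_<$ be the Fourier projection onto $|k|\le n/2$, and let $P_>=1-P_<$. The effect of $\Psi_{n,b}$ on large scales is described by the operator
\begin{equation}\label{K}
\cK_bv=\Delta^{-2}\big(D_1(b_1v_x-b_2v_y)+D_2(b_2v_x+b_1v_y)\big).
\end{equation}
It satisfies $[\cK_bv]_2\le C[v]_1\sum_k|\hat b(k)|$. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:aka}
Let $b$ range over a bounded subset of a finite-dimensional space of amplitudes, and write $\cT=\cT_{\Psi_{n,b}}$. As $n\to\infty$, uniformly in $b$ and in operator norm,
\[
P_>\cT\to0\ \text{ on }\bbA^1,\qquad P_<\cT(1-P_>\cT)^{-1}\to\cK_b\ \text{ on }\bbA^{7/4}.
\]
\end{lem}

Our target profile is $\phi_*=(2+\cos(2\pi x/L))\sin y$. Its critical points are nondegenerate and form the set $Z=\{0,L/2\}\times\{\pm\pi/2\}$. Hence $|\nabla\phi_*|\ge c_0\operatorname{dist}(\cdot,Z)$ for some $c_0>0$.

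We want to solve $\phi=\cT_\Psi\phi+g$ with $\phi$ near $\phi_*$, where $g$ collects the lower-order terms and need not be small. We let the amplitude depend on the unknowns, which avoids having to invert $1-\cK_b$.

\begin{prop}\label{prop:flex}
Let $\mathcal G$ be a closed ball in the space of real odd functions in $W^{3,20}(\bbT)$, with the topology of $\bbA^{7/4}$, in which it is compact. There are a compact convex set $\mathcal B\subset\bbA^1$, a finite-dimensional space $V$ of trigonometric polynomials, and a continuous map
\[
\mathcal B\times\mathcal G\ni(v,g)\longmapsto(\Psi,\phi,v')\in V\times\bbA^1\times\mathcal B,
\]
with all these functions real and odd, such that
\begin{equation}\label{flex}
[\phi-\phi_*]_1\le\tfrac12,\qquad\phi-\cT_\Psi\phi-g=v-v' .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a stress that vanishes near $Z$.} For $\Sigma=(\Sigma_1,\Sigma_2)$ put $\mathcal D\Sigma=\Delta^{-2}(D_1\Sigma_1+D_2\Sigma_2)$. Then $[\mathcal D\Sigma]_{7/4}\le C\|\Sigma\|_{H^{4/5}}$. Given $g\in\mathcal G$, set $h=\phi_*-g$ and
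\[
\Sigma^0=(D_1h+D_2z,\ D_2h-D_1z),
\]
where $z$ is smooth and even. For any such $z$ we have $\mathcal D\Sigma^0=h$, with $\Sigma^0_1$ odd and $\Sigma^0_2$ even. Using quadratic polynomials and fixed cut-offs, choose $z$ so that $\Sigma^0=0$ on $Z$. Then $\Sigma^0$ is bounded in $W^{1,20}$ uniformly in $g$, so $|\Sigma^0|\le C\operatorname{dist}(\cdot,Z)^{9/10}$.

For small $\delta$, let $\iota$ be a standard even cut-off, equal to $1$ within distance $2\delta$ of $Z$ and to $0$ beyond distance $3\delta$. We have
\[
\|\iota\Sigma^0\|_{L^2}\le C\delta^{19/10},\qquad\|\iota\Sigma^0\|_{H^1}\le C\delta^{9/10},\qquad\text{hence}\qquad\|\iota\Sigma^0\|_{H^{4/5}}\le C\delta^{11/10}.
\]
Mollifying $(1-\iota)\Sigma^0$, we obtain a smooth $\Sigma$ with the same parities, which vanishes within distance $\delta$ of $Z$ and satisfies $[\mathcal D\Sigma-h]_{7/4}\le C\delta^{11/10}$. Put $\eta=c_0\delta/2$. Fix $\delta$, independently of $g$, so small that $\eta\le1/4$ and $C\delta^{11/10}<\eta/2$.

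\emph{Step 2: the amplitude.} Let $\mathcal B$ be the set of real odd $v$ with $[v-\phi_*]_{7/4}\le\eta$. It is convex, and compact in $\bbA^1$. For $v\in\mathcal B$ we have $|\nabla v|\ge\eta$ on the support of $\Sigma$. By Wiener's lemma, the function
\[
b_1+ib_2=\frac{\Sigma_1+i\Sigma_2}{v_x+iv_y},
\]
extended by zero, has an absolutely convergent Fourier series. Its real part is even, its imaginary part is odd, and $\cK_bv=\mathcal D\Sigma$. Truncating the series, we get an amplitude $b$ with
\begin{equation}\label{near}
[\cK_bv+g-\phi_*]_{7/4}<\eta/2 .
\end{equation}
For fixed $b$ this condition is open in $(v,g)\in\mathcal B\times\mathcal G$. For fixed $(v,g)$ it is convex in $b$. A finite partition of unity on $\mathcal B\times\mathcal G$ therefore gives a continuous map $b(v,g)$, with values in a finite-dimensional space of amplitudes, for which \eqref{near} holds everywhere.

\emph{Step 3: the frequency.} For large $n$ define
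\[
\Psi=\Psi_{n,b(v,g)},\qquad\phi=(1-P_>\cT_\Psi)^{-1}v,\qquad v'=P_<\cT_\Psi\phi+g .
\]
By Lemma~\ref{lem:aka} and \eqref{near}, we can fix $n$ so that $[\phi-v]_1\le1/4$ and $v'\in\mathcal B$ for all $(v,g)$. Both assertions in \eqref{flex} follow, and continuity follows from \eqref{Tb}.
\end{proof}

\subsection{Two ordered flows with the same force}

For $\varkappa\ge0$ consider the steady system for $(\psi,\psi_o)\in D(A_a)\times D(A_o)$,
\begin{align}
N(\psi)+\varkappa\Delta(\psi-\psi_o)&=f,\label{s1}\\
N(\psi_o)+(d+r)\Delta\psi_o&=d\Delta\psi,\label{s2}
\end{align}
understood in $D(A_a)^*\times D(A_o)^*$.

\begin{lem}\label{lem:steady}
For every $f\in L^\infty$ this system has a solution. For every solution, $\psi\in C^2$, the functions $\Delta\psi$ and $\psi_o$ are Lipschitz, and $\Delta\psi=0$ on $\partial\Omega_a$. The Lipschitz continuity of $\psi_o$ requires only \eqref{s2} and $\psi\in H^1$.
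\end{lem}

\begin{proof}
For $\varkappa>0$, testing with $(-\psi,-\frac\varkappa d\psi_o)$ gives an a priori bound in $H^2\times H^2$. Existence follows by the Galerkin method and Brouwer's theorem. For $\varkappa=0$ the two equations are solved one after the other in the same way.

The Jacobians are divergences of $L^{3/2}$ fields. After reflection, \eqref{s2} gives $\Delta\psi_o\in W^{1,3/2}\subset L^6$, so $\psi_o$ is Lipschitz. Write \eqref{s1} as
\[
\Delta(\nu\Delta\psi+\varkappa\psi_o)=J(\psi,\Delta\psi)+\beta\partial_x\psi+\varkappa\Delta\psi-f .
\]
Elliptic regularity on $\bbT$ shows successively that the odd function $\nu\Delta\psi+\varkappa\psi_o$ lies in $W^{1,3/2}$, in $W^{1,6}$ and in $W^{2,6}\subset C^1$. The claims follow.
\end{proof}

\begin{prop}\label{prop:two}
For every $\varkappa\ge0$ there are $f\in L^\infty$ and two solutions $(\psi^\pm,\psi_o^\pm)$ of \eqref{s1}--\eqref{s2} with $\psi^+-\psi^-\ge\frac25\sin y$ on $Q$.
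\end{prop}

\begin{proof}
\emph{The ocean.} Given $\psi_o\in D(A_o)$ and $\psi\in H^1$, let $\psi_o'=\mathcal O(\psi_o,\psi)\in D(A_o)$ solve
\[
\nu(\Delta\psi_o',\Delta z)+(d+r)(\nabla\psi_o',\nabla z)-\beta(\partial_x\psi_o',z)+(J(\psi_o',z),\Delta\psi_o)=d(\nabla\psi,\nabla z)
\]
for all $z\in D(A_o)$. The identity $\psi_o'=\psi_o$ is then equivalent to \eqref{s2}. The last two terms on the left vanish for $z=\psi_o'$. By the Lax--Milgram lemma, $\mathcal O$ is well defined and continuous, and
\[
\|\Delta\psi_o'\|\le C_0\|\nabla\psi\|
\]
with $C_0$ independent of $\psi_o$. Since $H^{3/2}\subset W^{1,4}$, the map $\mathcal O$ sends bounded sets to bounded subsets of $D(A_o^{5/4})$, so it is compact.

\emph{The constants.} Let $C_1$ be $C_0$ times the supremum of $1+\|\nabla\phi\|$ over $[\phi-\phi_*]_1\le1/2$. Put
\[
G(\phi,\phi_o)=\nu^{-1}\big(\beta\Delta^{-2}\partial_x\phi+\varkappa\Delta^{-1}(\phi-\phi_o)\big).
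\]
The extension to $\bbT$ of a function in $D(A_o)$ lies in $W^{1,20}(\bbT)$. So there is $C_2$ with $\|G(\phi,\phi_o)\|_{W^{3,20}}\le C_2$ whenever $[\phi-\phi_*]_1\le1/2$ and $\|\Delta\phi_o\|\le C_1$. Apply Proposition~\ref{prop:flex} to the ball $\mathcal G$ of radius $C_2+1$ centred at zero. Only now choose
\[
s=1+\nu\max_{\mathcal B\times\mathcal G}\|\nabla\Psi\|,\qquad\mathcal C=\{\psi_o\in D(A_o):\|\Delta\psi_o\|\le C_1s\}.
\]
The two flows will differ by $2s\phi$. After division by $s$, the response of the ocean is then bounded independently of $\Psi$.

\emph{The fixed point.} For $(v,g,\psi_o^+,\psi_o^-)\in\mathcal B\times\mathcal G\times\mathcal C^2$, take $\Psi,\phi,v'$ from Proposition~\ref{prop:flex}. Let $P$ be convolution with a smooth even mollifier, and set
\begin{gather*}
\bar\psi_o=\frac{\psi_o^++\psi_o^-}2,\qquad\phi_o=\frac{\psi_o^+-\psi_o^-}{2s},\qquad\zeta=-\frac{\varkappa}{\nu^2}\Delta^{-1}(\bar\psi_o-P\bar\psi_o),\\
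\psi^\pm=\nu(\Psi+\zeta)\pm s\phi,\qquad g'=\cT_\zeta(\cT_\Psi\phi+g)+G(\phi,\phi_o).
\end{gather*}
The purpose of $\zeta$ is to cancel the singular part of $\Delta\bar\psi_o$ on the coast.

The set $\mathcal C$ is compact in $L^{20}$. So by the choice of $P$ we can make $\zeta$ uniformly as small as we wish in $W^{2,20}$. By \eqref{Tb}, the functions $\cT_\Psi\phi+g$ are uniformly bounded in $W^{2,20}$. We fix $P$ so that always
\[
\nu\|\nabla\zeta\|\le1,\qquad\|\cT_\zeta(\cT_\Psi\phi+g)\|_{W^{3,20}}\le1 .
\]
Then $g'\in\mathcal G$ and $\|\nabla\psi^\pm\|\le s(1+\|\nabla\phi\|)$. Hence
\[
(v,g,\psi_o^+,\psi_o^-)\longmapsto\big(v',\,g',\,\mathcal O(\psi_o^+,\psi^+),\,\mathcal O(\psi_o^-,\psi^-)\big)
\]
maps $\mathcal B\times\mathcal G\times\mathcal C^2$ into itself. It is continuous in $\bbA^1\times\bbA^{7/4}\times D(A_o)^2$ and has relatively compact image. By Schauder's theorem it has a fixed point.

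At the fixed point, both pairs $(\psi^\pm,\psi_o^\pm)$ satisfy \eqref{s2}. Also $\phi=\cT_\Psi\phi+g$ by \eqref{flex}, and therefore $\phi=\cT_{\Psi+\zeta}\phi+G(\phi,\phi_o)$. Equivalently,
\begin{equation}\label{diff}
\nu B(\Psi+\zeta,\phi)+\beta\partial_x\phi-\nu\Delta^2\phi+\varkappa\Delta(\phi-\phi_o)=0 .
\end{equation}
Let $f^\pm$ be the left side of \eqref{s1} evaluated at $(\psi^\pm,\psi_o^\pm)$. Then $f^+-f^-$ is $2s$ times the left side of \eqref{diff}. So $f^+=f^-=:f$.

\emph{Regularity and order.} By Lemma~\ref{lem:steady} the functions $\psi_o^\pm$ are Lipschitz, and so is $\Delta\zeta$. From $\phi=\cT_\Psi\phi+g$ and \eqref{Tb} we get $\phi\in W^{3,20}$. Then \eqref{diff} gives $\nu\Delta\phi+\varkappa\phi_o\in W^{2,20}$. Thus $\Delta\psi^\pm$ are Lipschitz, and
\[
f=\frac12\sum_\pm\big(J(\psi^\pm,\Delta\psi^\pm)+\beta\partial_x\psi^\pm+\varkappa\Delta\psi^\pm\big)-\nu^2\Delta^2\Psi-\varkappa\Delta P\bar\psi_o\in L^\infty .
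\]
Finally, on $Q$ we have $\phi_*\ge\sin y$ and $|\phi-\phi_*|\le\frac12\min(y,\pi-y)\le\frac\pi4\sin y$. So $\psi^+-\psi^-=2s\phi\ge\frac25\sin y$.
\end{proof}

\subsection{Choice of the radiation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The set $S$ is contained in $\{1\}$ or in $\{3,o\}$.

If $S\subset\{1\}$, apply Proposition~\ref{prop:two} with $\varkappa=k_d$ and take $(\psi_3^\pm,\psi_o^\pm)=(\psi^\pm,\psi_o^\pm)$. Let $\psi_1^+=\psi_1^-$ be a solution of $N(\psi_1)=-f$, given by Lemma~\ref{lem:steady} with $\varkappa=0$.

If $S\subset\{3,o\}$, apply Proposition~\ref{prop:two} with $\varkappa=0$, take $\psi_1^\pm=\psi^\pm$, and discard the ocean components. Let $(\psi_3^+,\psi_o^+)=(\psi_3^-,\psi_o^-)$ be a solution given by Lemma~\ref{lem:steady} for $\varkappa=k_d$ and the force $-f$.

In both cases $N(\psi_1^+)=N(\psi_1^-)\in L^\infty$. The steady forms of \eqref{m1}--\eqref{mo} hold with
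\[
W^\pm=N(\psi_1^\pm)+k_d'\Delta\chi^\pm,\qquad\chi^\pm=\psi_1^\pm-\psi_3^\pm .
\]
The temperatures $T_a^\pm=T_a^{(0)}+m\chi^\pm$ satisfy $|T_a^+-T_a^-|\ge\frac25m\sin y$.

Let $T_o^\pm$ solve the steady form of \eqref{mTo} with $R_o=0$ and boundary value $T_o^{(0)}$. Large positive and negative constants are super- and subsolutions, so a bounded solution exists. By reflection it lies in $W^{2,p}$ for all finite $p$, and so it is Lipschitz.

It remains to satisfy \eqref{mTa}. This requires $R_a(x,y,T_a^\pm)=R^\pm$, where
\[
R^\pm=\gamma_amJ(\psi_3^\pm,\psi_1^\pm)-\tilde\nu m\Delta\chi^\pm-c_*^{-1}W^\pm-\lambda(T_o^\pm-T_a^\pm)-\epsilon_aE(T_o^\pm)+2\epsilon_aE(T_a^\pm).
\]
Both functions are bounded. In $R^+-R^-$ the terms $N(\psi_1^\pm)$ cancel. What is left is Lipschitz and vanishes at $y=0$ and $y=\pi$, so $|R^+-R^-|\le C\sin y$. Therefore
\[
R^{(2)}=\frac{R^+-R^-}{T_a^+-T_a^-},\qquad R^{(1)}=R^--R^{(2)}T_a^-
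\]
are bounded. With this radiation both states are steady solutions. They are distinct, and they agree on the layers in $S$.
\end{proof}

\appendix
\section{The Three-Wave Limit}\label{app}

In this appendix we prove Lemma~\ref{lem:aka}. We identify frequencies with complex numbers and write $p\times k=\im(\bar pk)$. Let $\mathbf e_k$ be the exponential with frequency $k$. Then $\cT_{\mathbf e_p}\mathbf e_k=\mathsf t(p,k)\mathbf e_{p+k}$, where
\[
\mathsf t(p,k)=\frac{(p\times k)(|k|^2-|p|^2)}{|p+k|^4}
\]
and $\mathsf t(p,-p)=0$. The frequencies of $\Psi_{n,b}$ have the form $p=n\xi+\ell$, with $\ell$ in a fixed finite set and
\[
\xi\in\Xi=\{\pm a\pm i,\ \pm2a,\ \pm2i\}.
\]
Their coefficients are $O(n^{-1/3})$. A sum of elements of $\Xi$ is either zero or of modulus at least $2$. By \eqref{Tb},
\begin{equation}\label{crude}
[\cT v]_2\le Cn^{2/3}[v]_1,\qquad[P_>\cT v]_1\le Cn^{-1/3}[v]_1 .
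\end{equation}
This proves the first assertion of the lemma.

Put $\cK^n=\sum_{j\ge0}P_<\cT(P_>\cT)^j$. Since $\bbA^{7/4}$ is a weighted $\ell^1$ space, it suffices to show that
\begin{equation}\label{goal}
[(\cK^n-\cK_b)\mathbf e_k]_{7/4}\le Cn^{-1/12}|k|^{7/4}\qquad\text{for all }k\ne0 .
\end{equation}
For $|k|>n/2$ the left side is at most $Cn^{2/3}|k|$ by \eqref{crude}, and \eqref{goal} follows.

Now let $|k|\le n/2$, with $n$ large. The term $j=0$ vanishes. By \eqref{crude}, the terms $j\ge3$ contribute at most $Cn^{-1/3}|k|$. In the terms $j=1,2$, the successive frequencies $p_i=n\xi_i+\ell_i$ must satisfy $\sum\xi_i=0$ to survive $P_<$. The projections $P_>$ then act as the identity. The output frequency $k'=k+\sum\ell_i$ is either zero, and then contributes nothing, or comparable to $k$ in modulus. The formula for $\mathsf t$ gives
\begin{align}
\mathsf t(p_1,k)&=-n^{-1}\im(k/\xi_1)+O(|k|^2/n^2),\label{t1}\\
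\mathsf t(p_2,k+p_1)&=\mathsf t(\xi_2,\xi_1)+O(|k|/n)\qquad\text{if }\xi_1+\xi_2\ne0,\label{t2}\\
\mathsf t(p_i,k'-p_i)&=-n^2|k'|^{-4}\im(\bar\xi_i^{\,2}k'^2)+O(n/|k|).\label{t3}
\end{align}

\emph{Two waves.} For $j=1$ we have $\xi_2=-\xi_1$. The product of the leading terms of \eqref{t1} and \eqref{t3} is odd in $\xi_1$, so it cancels between the orderings $(p_1,p_2)$ and $(p_2,p_1)$. The remainder is $O(1)$. Hence the term $j=1$ has norm at most $Cn^{-2/3}|k|^{7/4}$.

\emph{Three waves.} For $j=2$ we have $\xi_1+\xi_2+\xi_3=0$. Put $\Pi=\xi_1\xi_2\xi_3$ and $c_3=|\xi_1|^2-|\xi_2|^2$, and define $c_1,c_2$ by cyclic permutation. The number $\xi_1\times\xi_2$ is invariant under cyclic permutations, and
\[
\mathsf t(\xi_2,\xi_1)=\mathsf t(\xi_1,\xi_2)=-\frac{(\xi_1\times\xi_2)\,c_3}{|\xi_3|^4},\qquad\frac1{\xi_1}+\frac1{\xi_2}=-\frac{\xi_3^2}\Pi .
\]
Multiply \eqref{t1}--\eqref{t3} and sum over the six orderings. The result is $n|k'|^{-4}\mathsf M+O(1)$, where
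\[
\mathsf M=(\xi_1\times\xi_2)\sum_{i=1}^3c_i\im\Big(\frac{k\xi_i^2}\Pi\Big)\im\Big(\frac{k'^2}{\xi_i^2}\Big).
\]
Using $2\im z\im z'=\re(\bar zz'-zz')$ and $c_1+c_2+c_3=0$, we find
\[
\mathsf M=\re(\Gamma\bar kk'^2),\qquad\Gamma=\frac{\xi_1\times\xi_2}{2\bar\Pi}\sum_{i=1}^3c_i\frac{\bar\xi_i^{\,2}}{\xi_i^2}.
\]
Up to order and an overall sign, the triples in $\Xi$ with zero sum are
\[
(a+i,\,-a+i,\,-2i),\ \text{ with }\Gamma=\Gamma_1,\qquad\text{and}\qquad(a+i,\,a-i,\,-2a),\ \text{ with }\Gamma=i\Gamma_2 .
\]
By \eqref{Psi}, with $\ell=k'-k$, the products of the three Fourier coefficients are respectively
\[
-\frac{i\,\hat b_1(\ell)}{2n\Gamma_1}\qquad\text{and}\qquad\frac{i\,\hat b_2(\ell)}{2n\Gamma_2}.
\]
For the opposite triples, both $\Gamma$ and this product change sign. So for $0<|k'|\le n/2$, the coefficient of $\mathbf e_{k'}$ in the term $j=2$ is
\[
-\frac{i}{|k'|^4}\Big(\hat b_1(\ell)\re(\bar kk'^2)+\hat b_2(\ell)\im(\bar kk'^2)\Big)+O(1/n).
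\]
Only boundedly many $k'$ occur. By \eqref{K}, the main term is the coefficient of $\mathbf e_{k'}$ in $\cK_b\mathbf e_k$. Since also $[P_>\cK_b\mathbf e_k]_{7/4}\le Cn^{-1/4}|k|$, we obtain \eqref{goal}. \qed

\end{document}
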